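\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\|#1\|}

\title{Optimal a posteriori error bounds for eigenfunctions\\
based on Rayleigh quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Vejchodsk\'y bounded the distance between exact and approximate
eigenspaces of a compact self-adjoint operator by using eigenvalue bounds and
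inner products of the approximations. We determine the smallest bound that
these data permit, in both natural norms, for arbitrary approximations and
arbitrary sets of indices, without a gap assumption. It follows from a complete
description of the possible eigenfunction coefficients of a trial function.
Among the subspaces of the trial space, the Ritz space has the smallest
worst-case error. For a cluster of consecutive eigenvalues, this error is the
spectral norm of an explicit Cauchy-type matrix, or it is one if the data do
not separate the cluster. The formula has no recursion over clusters and no
cluster-width term. For an eigenvalue of any multiplicity and sufficiently
accurate lower bounds, the energy estimate is asymptotically exact as the
number of Ritz pairs grows.
\end{abstract}

\section{Introduction}

Let $V$ and $W$ be real Hilbert spaces with inner products $a$ and $b$, and let
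$\gamma:V\to W$ be compact. We study the eigenvalues
$0<\lambda_1\le\lambda_2\le\cdots$ and the eigenfunctions $u_i$ of the problem
\begin{equation}\label{eq:eigp}
  a(u_i,v)=\lambda_i\, b(\gamma u_i,\gamma v)\qquad\forall v\in V,
\end{equation}
which includes the matrix, Laplace, and Steklov eigenvalue problems. Individual
eigenfunctions are unstable when eigenvalues are close. One therefore compares
the space $E$ spanned by a cluster $u_n,\dots,u_N$ with its approximation
$\hE$, by means of the directed distances $\delta_a(E,\hE)$ and
$\delta_b(E,\hE)$.

Liu and Vejchodsk\'y \cite[Theorem~1]{LV} estimate both distances without
evaluating a residual. If the $k$-th cluster starts at the index $n_k$, the
cluster of interest is the $K$-th one, and $\lambda_n<\rho\le\lambda_{N+1}$,
then their estimate in the $b$-sense is
\begin{equation}\label{eq:LV}
 \delta_b^2(E_K,\hE_K)\le
 \frac{\hl_N^{(K)}-\lambda_n+\sum_{k<K}(\rho-\lambda_{n_k})
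 \bigl[\hat\varepsilon_b(\hE_k,\hE_K)+\delta_b(E_k,\hE_k)\bigr]^2}
 {\rho-\lambda_n}.
\end{equation}
Here $\hl_N^{(K)}$ is the largest Rayleigh quotient on $\hE_K$, and
$\hat\varepsilon_b$ is the cosine of the smallest angle between two spaces.
The recursive evaluation of \eqref{eq:LV} and of its analogue for $\delta_a$ is
called Algorithm~I in \cite{LV}. The theorem is used in computer-assisted
proofs; see, e.g., \cite{ELM}. It has two weaknesses. Its accuracy is limited
by the width $\lambda_N-\lambda_n$, as noted in \cite{LV,CDMSV}, and the
recursion can grow exponentially with $K$.

Estimates of eigenfunctions by eigenvalue errors are classical. The bound
\eqref{eq:LV} extends one of Birkhoff, de Boor, Swartz, and Wendroff
\cite{BBSW}. The work closest to ours is that of Weinberger \cite{Wei}, who
estimated the error of an individual Ritz vector by upper and lower eigenvalue
bounds and obtained a best possible product formula for separated eigenvalues;
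see Remark~\ref{re:credit}. Further estimates for Ritz vectors and subspaces,
including cluster robust ones, are given in \cite{Kny,Ovt,Nak}. Other
guaranteed bounds need more information about the operator. The Davis--Kahan
theorem \cite{DK}, the estimates of \cite{CDMSV}, and Algorithm~II of \cite{LV}
use residuals, while \cite{LV2} uses an error constant of the Galerkin
projection.

We keep the data of Algorithm~I and ask for the \emph{largest error compatible
with them}. This number is a guaranteed bound, and no valid bound computed from
the same data is smaller. To our knowledge, it has not been determined for
general clusters or for general approximations. Our results are the following.
\begin{itemize}
\item Theorem~\ref{th:main} shows that the possible squared eigenfunction
coefficients of a trial function form an explicit convex set. This gives the
optimal bound in both norms, in variational form, for any approximations and
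any set of indices. Corollary~\ref{co:ritz} shows that Ritz vectors are the
best choice of approximations.
\item Theorem~\ref{th:explicit} evaluates the optimal bound for the Ritz space
of any cluster as the norm of a small matrix. For other approximations, this
gives an explicit bound on the angle within a factor of two of the optimal one.
\item Theorem~\ref{th:eff} is an efficiency estimate with an explicit constant.
In contrast to \cite[Theorem~2]{LV}, it has no additive terms for cluster
widths or for errors of preceding clusters.
\end{itemize}
As in \cite{LV}, lower bounds on eigenvalues are taken as given. They can be
computed, for example, by the method of \cite{Liu}.

Section~\ref{se:setting} fixes the notation and defines the optimal bound.
Section~\ref{se:optimal} characterizes it, and Section~\ref{se:explicit}
derives the explicit formula. Section~\ref{se:eff} treats efficiency.
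Section~\ref{se:examples} contains examples and Section~\ref{se:concl} the
conclusions.

\section{Eigenvalue problem and the available data}\label{se:setting}

For $u,v\in V$, we abbreviate $b(\gamma u,\gamma v)$ to $b(u,v)$ and
$\norm{\gamma v}_b$ to $\norm{v}_b$. We normalize the eigenfunctions by
$b(u_i,u_j)=\delta_{ij}$. The Hilbert--Schmidt theorem gives
\begin{equation}\label{eq:parseval}
 \norm{v}_b^2=\sum_i b(v,u_i)^2,\qquad
 \norm{v}_a^2=\sum_i\lambda_i\,b(v,u_i)^2+\norm{v_0}_a^2,
\end{equation}
where $v_0$ is the component of $v$ in $\operatorname{Ker}\gamma$. To treat
both norms together, we let $\star$ stand for $a$ or $b$ and put
\[
 \omega(t)=t\quad\text{if }\star=a,\qquad \omega(t)=1\quad\text{if }\star=b.
\]

Assume that \eqref{eq:eigp} has at least $M+1$ eigenvalues. Let
$\hat u_1,\dots,\hat u_M\in V$ be arbitrary functions whose images under
$\gamma$ are linearly independent, and let $\hV$ be their span. For a nonempty
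set $J\subset\{1,\dots,M\}$, put
\[
 E=\linspan\{u_i:i\in J\},\qquad \hE=\linspan\{\hat u_i:i\in J\},\qquad
 \delta_\star(E,\hE)=\max_{\substack{u\in E\\ \norm{u}_\star=1}}
 \min_{v\in\hE}\norm{u-v}_\star .
\]
For spaces of equal finite dimension, $\delta_\star$ is the sine of the largest
principal angle. It is symmetric, and $\arcsin\delta_\star$ satisfies the
triangle inequality. The projector $Pv=\sum_{i\in J}b(v,u_i)u_i$ is orthogonal
with respect to both $a$ and $b$. Hence
\begin{equation}\label{eq:delta}
 \delta_\star^2(E,\hE)
 =1-\min_{\substack{v\in\hE\\ \norm{v}_\star=1}}\norm{Pv}_\star^2
 =1-\min_{\substack{v\in\hE\\ \norm{v}_\star=1}}
 \sum_{i\in J}\omega(\lambda_i)\,b(v,u_i)^2 .
\end{equation}

The \emph{data} consist of the Gram matrices $(a(\hat u_i,\hat u_j))$ and
$(b(\hat u_i,\hat u_j))$ and of lower bounds
\[
 0<\ell_1\le\dots\le\ell_{M+1},\qquad \ell_i\le\lambda_i .
\]
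Algorithm~I uses such data with $M=N$, with $\ell_{N+1}=\rho$, and with one
lower bound for each cluster. A \emph{realization} of the data is any problem
of the form \eqref{eq:eigp} with $\lambda_i\ge\ell_i$ for $i\le M+1$, together
with a choice of its eigenfunctions and with functions $\hat u_i$ having the
given Gram matrices. The \emph{optimal bound} is
\[
 \Delta_\star(\hE)=\sup\,\delta_\star(E,\hE),
\]
where the supremum is over all realizations. Elements of $\hV$ in different
realizations are identified through their coordinates in the basis
$\hat u_1,\dots,\hat u_M$.

From the Gram matrices we compute the Ritz values $\hl_1\le\dots\le\hl_M$ and
fix Ritz vectors $w_i\in\hV$, so that $b(w_i,w_j)=\delta_{ij}$ and
$a(w_i,w_j)=\hl_i\delta_{ij}$. The \emph{Ritz space} is
$\tE=\linspan\{w_i:i\in J\}$. By the min-max principle, $\lambda_i\le\hl_i$. We
introduce the enclosures and the set of gaps between them,
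\[
 I_i=[\ell_i,\hl_i]\quad(i\le M),\qquad I_{M+1}=[\ell_{M+1},\infty),\qquad
 \Gamma=\R\setminus\bigcup_{i=1}^{M+1}I_i .
\]
The enclosures may overlap. With $v\in\hV$ we associate the vectors
$\eta(v)\in\R^M$ and $\xi(v)\in\R^{M+1}$ given by
\[
 \eta_i(v)=b(v,w_i)^2,\quad \xi_i(v)=b(v,u_i)^2\quad(i\le M),\qquad
 \xi_{M+1}(v)=\sum_{i>M}b(v,u_i)^2 .
\]
The data determine $\eta(v)$ and
$\norm{v}_\star^2=\sum_i\omega(\hl_i)\eta_i(v)$, whereas $\xi(v)$ is unknown.

\section{Optimal estimation for arbitrary approximate eigenfunctions}
\label{se:optimal}

In this section we find all possible values of $\xi(v)$. For vectors
$\xi\in\R^{M+1}$ and $\eta\in\R^M$ with nonnegative entries, let
\[
 R(t)=\sum_{i=1}^{M+1}\frac{\xi_i}{\ell_i-t}
      -\sum_{i=1}^{M}\frac{\eta_i}{\hl_i-t},
\]
and define the compact convex set
\begin{equation}\label{eq:K}
 \cK(\eta)=\Bigl\{\xi\in[0,\infty)^{M+1}:\ \sum_i\xi_i=\sum_i\eta_i,\quad
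 R(t)\ge0\ \ \forall t\in\Gamma\Bigr\}.
\end{equation}
A termwise comparison shows that $(\eta,0)\in\cK(\eta)$.

The first lemma is an instance of the known fact that inversion reverses the
order of self-adjoint operators with equal inertia; see \cite{BHSW}. We include
a direct proof.

\begin{lemma}\label{le:nec}
In every realization, $\xi(v)\in\cK(\eta(v))$ for all $v\in\hV$.
\end{lemma}

\begin{proof}
Both sums in \eqref{eq:K} equal $\norm{v}_b^2$. Fix $t\in\Gamma$ and let $r$ be
the number of indices with $\ell_i<t$. Then $r\le M$ and $\hl_i<t$ for
$i\le r$. Put $\ell_i=\ell_{M+1}$ for $i>M+1$ and consider on $V$ the forms
\[
 c(z,z')=\sum_i(\ell_i-t)\,b(z,u_i)\,b(z',u_i),\qquad
 \hat c(z,z')=a(z,z')-t\,b(z,z').
\]
By \eqref{eq:parseval}, $c(z,z)\le\hat c(z,z)$. Thus both forms are negative
definite on $Z=\linspan\{w_1,\dots,w_r\}$. Since $c$ is nonnegative on a
subspace of codimension $r$, it is not negative definite on any subspace of
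dimension $r+1$. Therefore $c$ is nonnegative on the $c$-orthogonal complement
of $Z$.

The elements
\[
 f=\sum_i\frac{b(v,u_i)}{\ell_i-t}\,u_i\in V,\qquad
 \hat f=\sum_{i=1}^M\frac{b(v,w_i)}{\hl_i-t}\,w_i\in\hV
\]
satisfy $c(f,z)=b(v,z)=\hat c(\hat f,z)$ for all $z\in\hV$, and
$R(t)=c(f,f)-\hat c(\hat f,\hat f)$. As $c$ is definite on $Z$, there is
$z\in\hat f+Z$ such that $z-f$ is $c$-orthogonal to $Z$. Then
\[
 0\le c(z-f,z-f)\le\hat c(z,z)-2\hat c(\hat f,z)+c(f,f)
 =\hat c(z-\hat f,z-\hat f)+R(t)\le R(t).\qedhere
\]
\end{proof}

To show that there are no other restrictions on $\xi(v)$, we need a converse of
Weyl's monotonicity theorem in which one vector is prescribed. For a symmetric
matrix $A$, we denote by $\lambda_i(A)$ its eigenvalues in nondecreasing order.
The relation $A\le B$ means that $B-A$ is positive semidefinite.

\begin{lemma}\label{le:matrix}
Let $A,B\in\R^{d\times d}$ be symmetric and let $x,y\in\R^d$ satisfy $|x|=|y|$.
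Put
\[
 A_\tau=A+\tau xx^T,\quad B_\tau=B+\tau yy^T,\quad
 G_A(t)=x^T(A-tI)^{-1}x,\quad G_B(t)=y^T(B-tI)^{-1}y .
\]
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] There is an orthogonal matrix $U$ with $Uy=x$ and $U^TAU\le B$.
\item[\rm(b)] $\lambda_i(A_\tau)\le\lambda_i(B_\tau)$ for all $i$ and all
$\tau\in\R$.
\item[\rm(c)] $\lambda_i(A)\le\lambda_i(B)$ for all $i$, and $G_A(t)\ge G_B(t)$
for all real $t\notin\bigcup_i[\lambda_i(A),\lambda_i(B)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) gives $U^TA_\tau U\le B_\tau$ and hence (b).

Next we show that (b) and (c) are equivalent. Let $\nu_A(t)$ be the number of
eigenvalues of $A$ less than $t$. Let $t$ lie outside the spectra of $A$ and
$B$, let $s\ne0$, and put $\tau=-1/s$. We count the negative eigenvalues of
$\left(\begin{smallmatrix}A-tI&x\\ x^T&s\end{smallmatrix}\right)$ by means of
each of its two Schur complements and obtain
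\[
 \nu_{A_\tau}(t)+[s<0]=\nu_A(t)+[s<G_A(t)],
\]
where a bracket equals $1$ if its condition holds and $0$ otherwise. The same
identity holds for $B$. By continuity, (b) is equivalent to
$\nu_{A_\tau}(t)\ge\nu_{B_\tau}(t)$ for all these $t$ and $\tau$, that is, to
\[
 \nu_A(t)+[s<G_A(t)]\ge\nu_B(t)+[s<G_B(t)]\qquad\forall s\ne0
\]
for all these $t$. This means that either $\nu_A(t)>\nu_B(t)$, or
$\nu_A(t)=\nu_B(t)$ and $G_A(t)\ge G_B(t)$. This is statement (c).

Finally, we derive (a) from (b) by induction on $d$. The cases $d=1$ and
$x=y=0$ are clear. Let $d\ge2$ and, after scaling, $|x|=|y|=1$.

\emph{Step 1: reduction to generic matrices.}
Property (b) persists if $A$ and $B$ are replaced by any symmetric matrices
within spectral distance $\varepsilon$ of $A-\varepsilon I$ and
$B+\varepsilon I$. Since the orthogonal group is compact, it suffices to prove
the implication for a dense set of pairs $(A,B)$. We may thus assume that no
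eigenvector of $A$ is orthogonal to $x$. The same then holds for every
$A_\tau$. Hence the eigenvalues of $A_\tau$ are simple, and
$\frac{d}{d\tau}\lambda_i(A_\tau)=(x^Te)^2$, where $e$ is the corresponding
unit eigenvector.

Let $z_1\le\dots\le z_{d-1}$ be the eigenvalues of the compression of $A$ to
$x^\perp$, with unit eigenvectors $f_j$. No eigenvector $f$ of this compression
has $x^TAf=0$, since $f$ would then be an eigenvector of $A$. Thus the $z_j$
are simple and $\mu_j=(x^TAf_j)^2>0$. Put $z_0=x^TAx$ and
$\mu_0=\sum_{j\ge1}\mu_j$. The eigenvalues of $A_\tau$ are the roots $\lambda$
of $\tau+z_0-\lambda=\sum_{j\ge1}\mu_j/(z_j-\lambda)$. For $\tau\to\pm\infty$,
they are
\begin{equation}\label{eq:expansion}
 \tau+z_0+\mu_0/\tau+O(\tau^{-2})\qquad\text{and}\qquad
 z_j-\mu_j/\tau+O(\tau^{-2}),\quad j=1,\dots,d-1 .
\end{equation}
We make the same assumption on $B$ and $y$, and denote the corresponding
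numbers by $z_j'$ and $\mu_j'$. Multiplying $A$ by a number $\theta$ close to
$1$ multiplies all $\mu_j$ by $\theta^2$. We may therefore also assume that
$\mu_j\ne\mu_j'$ for $j=0,\dots,d-1$.

\emph{Step 2: a point of contact.}
The function $\phi(\tau)=\min_i\{\lambda_i(B_\tau)-\lambda_i(A_\tau)\}$ is
continuous and nonnegative. By \eqref{eq:expansion}, for large $|\tau|$ it is
the minimum of the $d$ quantities $z_j'-z_j+c_j/\tau+O(\tau^{-2})$, where the
constants $c_j\ne0$ do not depend on the sign of $\tau$. Hence $\phi$ has the
same limit at $+\infty$ and $-\infty$, and it takes values below this limit. It
therefore attains its minimum $\phi_0\ge0$ at some $\tau_0\in\R$. Replace $A$
by $A_{\tau_0}+\phi_0I$ and $B$ by $B_{\tau_0}$. The new pair satisfies (b),
and (a) for the new pair implies (a) for the old one.

\emph{Step 3: deflation.}
For some $i$, the nonnegative function $\lambda_i(B_\tau)-\lambda_i(A_\tau)$
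now vanishes at $\tau=0$, and so does its derivative. Hence
$\lambda_i(A)=\lambda_i(B)=:t_0$, and the corresponding unit eigenvectors
$e,e'$ can be chosen with $x^Te=y^Te'=:p$. In two suitable orthonormal bases,
\[
 A=t_0\oplus A',\quad x=(p,x'),\qquad B=t_0\oplus B',\quad y=(p,y').
\]
Then $|x'|=|y'|$ and $G_{A'}-G_{B'}=G_A-G_B$. Thus (c) passes from $(A,B,x,y)$
to $(A',B',x',y')$, where we use continuity at $t=t_0$ if necessary. The
induction hypothesis gives a matrix $U'$, and $U=1\oplus U'$ satisfies (a).
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let the data and the nonempty set $J\subset\{1,\dots,M\}$ be arbitrary.
\begin{itemize}
\item[\rm(i)] For every $v\in\hV$, the set of values of $\xi(v)$ over all
realizations is exactly $\cK(\eta(v))$. Each value occurs in a
finite-dimensional realization with $\lambda_i=\ell_i$ for $i\le M+1$.
\item[\rm(ii)] For $\star\in\{a,b\}$, the optimal bound is attained and is given
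by
\begin{equation}\label{eq:optimal}
 \Delta_\star^2(\hE)=1-\min_{\substack{v\in\hE\\ \norm{v}_\star=1}}\
 \min_{\xi\in\cK(\eta(v))}\ \sum_{i\in J}\omega(\ell_i)\,\xi_i .
\end{equation}
\item[\rm(iii)] Fix any problem \eqref{eq:eigp} with infinitely many
eigenvalues and with $\lambda_i=\ell_i$ for $i\le M+1$. Then the supremum of
$\delta_\star(E,\hE)$ over all $\hat u_1,\dots,\hat u_M\in V$ with the given
Gram matrices is $\Delta_\star(\hE)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) One inclusion is Lemma~\ref{le:nec}. For the other, let $v=\sum_iy_iw_i$
and $\xi\in\cK(\eta(v))$. Put $x_i=\sqrt{\xi_i}$,
$\Lambda=\diag(\ell_1,\dots,\ell_{M+1})$, and $\hL=\diag(\hl_1,\dots,\hl_M)$.
We apply Lemma~\ref{le:matrix} to the matrices $A=-\Lambda^{-1}$ and
$B=(-\hL^{-1})\oplus0$ and to the vectors $x$ and $(y,0)$, which have equal
length. Clearly $\lambda_i(A)\le\lambda_i(B)$. The points outside
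$\bigcup_i[\lambda_i(A),\lambda_i(B)]$ are the numbers $-1/t$ with
$t\in\Gamma\setminus\{0\}$. Since
$(1/t-1/\lambda)^{-1}=t+t^2/(\lambda-t)$, we have
\[
 G_A(-1/t)-G_B(-1/t)=t^2R(t)\ge0 .
\]
Thus (c) holds. Let $Q$ consist of the first $M$ columns of the matrix $U$ from
(a). Then $Q\hL^{-1}Q^T\le\Lambda^{-1}$, that is,
$\norm{\Lambda^{1/2}Q\hL^{-1/2}}_2\le1$. Consequently,
\begin{equation}\label{eq:Q}
 Q^TQ=I,\qquad Qy=x,\qquad C:=Q^T\Lambda Q\le\hL .
\end{equation}
Take $V=\R^{M+1}\times\R^M$ with the inner product given by $\Lambda\oplus I$,
take the Euclidean space $W=\R^{M+1}$, and let $\gamma$ be the projection onto
the first factor. The eigenvalues are $\ell_1,\dots,\ell_{M+1}$, with
coordinate vectors as eigenfunctions. Let $w_1,\dots,w_M$ be the columns of
\[
 \begin{pmatrix}Q\\ (\hL-C)^{1/2}\end{pmatrix}.
\]
Their Gram matrices with respect to $b$ and $a$ are $I$ and $\hL$. Returning to
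the basis $\hat u_i$, we obtain a realization, and $\xi(v)=\xi$ because $Qy=x$.

(ii) The pairs $(v,\xi)$ in \eqref{eq:optimal} form a nonempty compact set, so
the minimum exists. By \eqref{eq:delta}, Lemma~\ref{le:nec}, and
$\omega(\lambda_i)\ge\omega(\ell_i)$, the right-hand side of \eqref{eq:optimal}
bounds $\delta_\star^2(E,\hE)$ in every realization. Part (i), applied to a
minimizing pair, gives a realization with equality.

(iii) Take $Q$ and $C$ from \eqref{eq:Q} for a minimizing pair, and let
$\kappa>\max\{\hl_M,\lambda_{2M+1}\}$. For $j=1,\dots,M$, combine $u_{M+1+j}$
with an eigenfunction whose eigenvalue exceeds $\kappa$, using a different one
for each $j$. This yields $z_1,\dots,z_M$, orthogonal to $u_1,\dots,u_{M+1}$,
with $b(z_i,z_j)=\delta_{ij}$ and $a(z_i,z_j)=\kappa\delta_{ij}$. The matrix
$D=(\kappa I-C)^{-1/2}(\kappa I-\hL)^{1/2}$ satisfies $D^TD\le I$, because
$C\le\hL$. Put $D'=(I-D^TD)^{1/2}$ and
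\[
 w_j=\sum_{i=1}^{M+1}(QD)_{ij}\,u_i+\sum_{i=1}^MD'_{ij}\,z_i .
\]
The Gram matrices of these functions are $I$ and
$\kappa I-D^T(\kappa I-C)D=\hL$. As $\kappa\to\infty$, we have $D\to I$ and
hence $b(v,u_i)=(QDy)_i\to x_i$. The claim follows from \eqref{eq:delta}.
\end{proof}

\begin{remark}
The output of Algorithm~I is valid in every realization of its data, so it is
never smaller than $\Delta_\star(\hE)$. Additional upper bounds on
$\lambda_1,\dots,\lambda_{M+1}$ cannot improve \eqref{eq:optimal}, since the
worst case has $\lambda_i=\ell_i$. If the $\ell_i$ are exact, then (iii) shows
that even the knowledge of the whole infinite spectrum does not help.
\end{remark}

\begin{remark}\label{re:compute}
The inner minimum in \eqref{eq:optimal} is a linear program in $M+1$ unknowns
with constraints indexed by $t\in\Gamma$. Keeping finitely many constraints can
only lower the minimum, so it preserves the guarantee. The outer minimum need
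not be a convex problem. However, $\Delta_\star(\hE)$ is the maximum, over the
unit sphere of $\hE$, of the seminorm $v\mapsto\sup\norm{v-Pv}_\star$, where the
supremum is over realizations. Thus it exceeds the maximum over an
$\varepsilon$-net by a factor of at most $1/(1-\varepsilon)$.
\end{remark}

A much cheaper procedure is to pass to the Ritz space. The next result shows
that this loses little, and that $\tE$ has the smallest worst-case error among
all subspaces of $\hV$ of dimension $|J|$.

\begin{corollary}\label{co:ritz}
Let $\theta=\arcsin\Delta_\star(\tE)$, and let
$\vartheta=\arcsin\delta_\star(\tE,\hE)$, which is computable from the Gram
matrices. Then
\[
 \max\{\theta,\vartheta\}\le\arcsin\Delta_\star(\hE)\le\theta+\vartheta .
\]
\end{corollary}

\begin{proof}
The upper bound is the triangle inequality. Let $\widetilde P$ be the projector
of $\hV$ onto $\tE$ along the remaining Ritz vectors. For $\xi=(\eta(v),0)$,
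the sum in \eqref{eq:optimal} is at most $\norm{\widetilde Pv}_\star^2$. Hence
$\Delta_\star(\hE)\ge\sin\vartheta$.

To prove $\Delta_\star(\hE)\ge\sin\theta$, we may assume $\vartheta<\pi/2$.
Then $\widetilde P$ maps $\hE$ onto $\tE$. Let $(\tilde v,\xi)$ be a minimizing
pair in \eqref{eq:optimal} for $\tE$, and choose $v=\tilde v+z\in\hE$ with
$\widetilde Pz=0$. Then $\eta(v)=\eta(\tilde v)+\eta(z)$, so
$\xi+(\eta(z),0)\in\cK(\eta(v))$. The entries of this vector with indices in
$J$ are those of $\xi$. By homogeneity and $\norm{v}_\star\ge1$, we get
$1-\Delta_\star^2(\hE)\le\cos^2\theta/\norm{v}_\star^2\le\cos^2\theta$.
\end{proof}

\section{Explicit form of the optimal bound for a cluster}\label{se:explicit}

From now on, $J=\{n,\dots,N\}$. We say that the data \emph{separate} the
cluster if
\begin{equation}\label{eq:sep}
 \hl_{n-1}<\ell_n\qquad\text{and}\qquad\hl_N<\ell_{N+1},
\end{equation}
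where the first condition is void for $n=1$. Equivalently, the sets
$S=\bigcup_{i\in J}I_i$ and $S'=\bigcup_{i\notin J}I_i$ are disjoint. Note that
$S'$ includes $I_{M+1}$. We merge overlapping enclosures and write
\[
 S\cup S'=[\alpha_1,\beta_1]\cup\dots\cup[\alpha_m,\beta_m]
 \cup[\alpha_{m+1},\infty),\qquad \alpha_k\le\beta_k<\alpha_{k+1}.
\]
Under \eqref{eq:sep}, we have $S=\bigcup_{j\in\cC}[\alpha_j,\beta_j]$ for a set
$\cC\subset\{1,\dots,m\}$ of consecutive indices. Put
$\cC'=\{1,\dots,m+1\}\setminus\cC$. Define $p_1,\dots,p_{m+1}\ge0$ and
$q_1,\dots,q_m\ge0$ by
\begin{equation}\label{eq:pq}
 p_k^2=\omega(\alpha_k)\,
 \frac{\prod_{j=1}^m|\alpha_k-\beta_j|}{\prod_{i\ne k}|\alpha_k-\alpha_i|},
 \qquad
 q_j^2=\frac{1}{\omega(\beta_j)}\,
 \frac{\prod_{k=1}^{m+1}|\beta_j-\alpha_k|}{\prod_{i\ne j}|\beta_j-\beta_i|},
\end{equation}
and introduce the Cauchy-type matrix
\begin{equation}\label{eq:X}
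 X_\star=\left(\frac{p_kq_j}{\alpha_k-\beta_j}\right)_{k\in\cC',\ j\in\cC}.
\end{equation}

We shall show that $\Delta_\star(\tE)=\norm{X_\star}_2$. The following lemma
provides a minimizer of \eqref{eq:optimal} and a function that certifies its
optimality. Expressions of the type \eqref{eq:pq} and \eqref{eq:primal} are
familiar from L\"owner's theory of monotone matrix functions
\cite{Low,Hei}, and the certificate is a rational Pick function.

\begin{lemma}\label{le:cert}
Let $0<\alpha_1<\beta_1<\alpha_2<\dots<\beta_m<\alpha_{m+1}$, let
$\cC\subset\{1,\dots,m\}$ be a nonempty set of consecutive indices, and let
$\sigma=\norm{X_\star}_2$. Then $\sigma\le1$ and the following hold.
\begin{itemize}
\item[\rm(i)] There are unit vectors $x\in\R^{m+1}$ and $y\in\R^{\cC}$ such that
$\sum_{k\in\cC}x_k^2=1-\sigma^2$,
$\sum_kx_k^2/\omega(\alpha_k)=\sum_jy_j^2/\omega(\beta_j)$, and
\begin{equation}\label{eq:primal}
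 \sum_{k=1}^{m+1}\frac{x_k^2/\omega(\alpha_k)}{\alpha_k-t}
 -\sum_{j\in\cC}\frac{y_j^2/\omega(\beta_j)}{\beta_j-t}\ge0
 \qquad\text{for } t\in(-\infty,\alpha_1)\cup\bigcup_{k=1}^m(\beta_k,\alpha_{k+1}).
\end{equation}
\item[\rm(ii)] There is a rational function
\begin{equation}\label{eq:pick}
 \varphi(t)=c_0+c_\infty t+\sum_{r=1}^{m-1}\frac{c_r}{t_r-t},
 \qquad c_0\in\R,\quad c_\infty,c_1,\dots,c_{m-1}>0,
\end{equation}
with all poles $t_r$ in $\bigcup_k[\beta_k,\alpha_{k+1})$, such that
\begin{equation}\label{eq:values}
 \varphi(\alpha_k)=0\ \ (k\in\cC'),\qquad
 \varphi(\alpha_j)=-\omega(\alpha_j),\quad
 \varphi(\beta_j)=-(1-\sigma^2)\,\omega(\beta_j)\ \ (j\in\cC).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: an orthogonal matrix.} Let
\[
 F(t)=\frac{\prod_{j=1}^m(t-\beta_j)}{\prod_{k=1}^{m+1}(t-\alpha_k)}
 =\sum_{k=1}^{m+1}\frac{p_k^2/\omega(\alpha_k)}{t-\alpha_k},
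 \qquad
 H(t)=\omega(t)F(t)=\text{const}+\sum_{k=1}^{m+1}\frac{p_k^2}{t-\alpha_k}.
\]
The residues are positive by interlacing. The function $F$ is negative on the
set in \eqref{eq:primal}. Moreover, $F'(\beta_j)<0$, $H(\beta_j)=0$, and
$H'(\beta_j)=-q_j^{-2}$. For $k\le m+1$ and $j\le m$, put
$U_{kj}=p_kq_j/(\alpha_k-\beta_j)$. The sum
\[
 \sum_{k}\frac{p_k^2}{(\alpha_k-\beta_i)(\alpha_k-\beta_j)}
\]
equals $-(H(\beta_i)-H(\beta_j))/(\beta_i-\beta_j)=0$ for $i\ne j$, and
$-H'(\beta_j)$ for $i=j$. Thus the $m$ columns of $U$ are orthonormal. Since
$F(\beta_j)=0$, they are orthogonal to the positive vector
$(p_k/\omega(\alpha_k))_k$. We normalize this vector and append it as column
$m+1$, which makes $U$ an orthogonal matrix. Its blocks
$X=U_{\cC'\cC}=X_\star$, $Y=U_{\cC\cC}$, and $Z=U_{\cC\cC'}$ satisfy
\begin{equation}\label{eq:blocks}
 X^TX=I-Y^TY,\qquad ZZ^T=I-YY^T .
\end{equation}
Both matrices in \eqref{eq:blocks} have the largest eigenvalue $\sigma^2\le1$.

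\emph{Step 2: signs.} As $\cC$ is consecutive, each row of $X$ and each column
of $Z$ consists of nonzero entries of one sign. Hence $X^TX$ and $ZZ^T$ have
positive entries. By the Perron--Frobenius theorem, there is a unit vector $y$
with positive entries and $X^TXy=\sigma^2y$. Put
\[
 g(t)=\sum_{j\in\cC}\frac{q_jy_j}{t-\beta_j},\qquad
 x_k=\sum_{j\in\cC}U_{kj}y_j=p_k\,g(\alpha_k).
\]
Then $|x|=1$ and $\sum_{k\in\cC}x_k^2=|Yy|^2=1-\sigma^2$. By \eqref{eq:blocks},
$ZZ^T(Yy)=\sigma^2Yy$, so $Yy$ is a multiple of the Perron vector of $ZZ^T$.
Its first entry is negative, because the first row of $Y$ is negative.
Therefore
\begin{equation}\label{eq:sign}
 x_k<0\quad\text{and}\quad g(\alpha_k)<0\qquad\text{for all }k\in\cC .
\end{equation}
For $k\in\cC'$, the entry $x_k$ is negative if $k<\min\cC$ and positive if
$k>\max\cC$.

We have $g'<0$ away from the poles of $g$. Thus $g$ has one simple zero
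$\tau_j\in(\beta_j,\beta_{j+1})$ whenever $j,j+1\in\cC$, and it has no other
zeros. Since $g(t)\to+\infty$ as $t\downarrow\beta_j$, relation \eqref{eq:sign}
gives $\tau_j\in(\beta_j,\alpha_{j+1})$.

\emph{Step 3: proof of} (i). The function $Fg^2$ has simple poles at the
$\alpha_k$, with residues $x_k^2/\omega(\alpha_k)$, and at the $\beta_j$,
$j\in\cC$, with residues $F'(\beta_j)q_j^2y_j^2=-y_j^2/\omega(\beta_j)$. It is
$O(t^{-3})$ at infinity. Hence the residues sum to zero, and the left-hand side
of \eqref{eq:primal} equals $-Fg^2\ge0$.

\emph{Step 4: proof of} (ii). Partial fractions give $Hg=f_1+f_2$, where
\[
 f_1(t)=\sum_{k\in\cC}\frac{p_kx_k}{t-\alpha_k},\qquad
 f_2(t)=\sum_{k\in\cC'}\frac{p_kx_k}{t-\alpha_k}.
\]
Define
\[
 \varphi=-\frac{f_1}{Fg}=\frac{f_2}{Fg}-\omega .
\]
The residue of $Fg$ at $\alpha_k$ is $p_kx_k/\omega(\alpha_k)\ne0$, which gives
the values $\varphi(\alpha_k)$ in \eqref{eq:values}. For $j\in\cC$, we have
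\[
 (Hg)(\beta_j)=-y_j/q_j,\qquad
 f_2(\beta_j)=-(X^TXy)_j/q_j=-\sigma^2y_j/q_j,
\]
which gives the value $\varphi(\beta_j)$.

Poles of $\varphi$ can occur only at the $m-1$ zeros of $Fg$. These are the
points $\tau_j$ and the points $\beta_k$ with $k\notin\cC$, and all of them are
simple. At $\tau_j$, the residue is $f_2/(Fg')$. There $F<0$, $g'<0$, and each
term of $f_2$ is negative by Step~2. At $\beta_k$, the residue is $-f_1/(F'g)$.
There $F'<0$, and $-f_1$ has the sign of $g$ by \eqref{eq:sign}. Thus all
residues are negative. Finally, each of $-f_1$, $F$, and $g$ behaves at
infinity like a positive multiple of $1/t$, so $\varphi(t)/t$ has a positive
limit. This proves \eqref{eq:pick}.
\end{proof}

\begin{theorem}\label{th:explicit}
Let $J=\{n,\dots,N\}$ and $\star\in\{a,b\}$. If \eqref{eq:sep} holds, then
\begin{equation}\label{eq:explicit}
 \delta_\star(E,\tE)\le\Delta_\star(\tE)=\norm{X_\star}_2 .
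\end{equation}
If \eqref{eq:sep} fails, then $\Delta_\star(\hE)=\Delta_\star(\tE)=1$.
\end{theorem}

\begin{proof}
Suppose first that \eqref{eq:sep} fails. Then, for $(i,j)=(n-1,n)$ or
$(i,j)=(N+1,N)$, we have $\ell_i\le\hl_j$ and
$[\ell_i,\hl_j]\cap\Gamma=\emptyset$. Hence the $i$-th coordinate vector belongs
to $\cK(\eta(w_j))$. Since $i\notin J$, formula \eqref{eq:optimal} gives
$\Delta_\star(\tE)=1$, and Corollary~\ref{co:ritz} gives $\Delta_\star(\hE)=1$.

Now assume \eqref{eq:sep}. For small $\varepsilon>0$, apply
Lemma~\ref{le:cert} with every $\beta_k$ replaced by $\beta_k+\varepsilon$, and
denote the resulting norm by $\sigma_\varepsilon$. The denominators in
\eqref{eq:pq} and \eqref{eq:X} do not vanish at $\varepsilon=0$, so
$\sigma_\varepsilon\to\norm{X_\star}_2$ as $\varepsilon\to0$.

\emph{Upper bound.} The poles of $\varphi$ lie in
$\bigcup_k[\beta_k+\varepsilon,\alpha_{k+1})\subset\Gamma$. Thus $\varphi$ is
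increasing on every component of $S\cup S'$, and also on
$[\alpha_j,\beta_j+\varepsilon]$ for $j\in\cC$. Since $\omega$ is
nondecreasing, \eqref{eq:values} yields
\[
 \varphi(\ell_i)\ge0\ \ (i\notin J),\qquad
 \varphi(\ell_i)\ge-\omega(\ell_i),\quad
 \varphi(\hl_i)\le-(1-\sigma_\varepsilon^2)\,\omega(\hl_i)\ \ (i\in J).
\]
Let $v\in\tE$, $\norm{v}_\star=1$, $\eta=\eta(v)$, and $\xi\in\cK(\eta)$. As
$\sum\xi_i=\sum\eta_i$, we have
\[
 \sum_i\eta_i\hl_i-\sum_i\xi_i\ell_i=\lim_{t\to-\infty}t^2R(t)\ge0 .
\]
Therefore \eqref{eq:pick} gives
\[
 \sum_i\eta_i\varphi(\hl_i)-\sum_i\xi_i\varphi(\ell_i)
 =c_\infty\Bigl(\sum_i\eta_i\hl_i-\sum_i\xi_i\ell_i\Bigr)+\sum_rc_rR(t_r)\ge0 .
\]
Since $\eta_i=0$ for $i\notin J$, it follows that
\[
 \sum_{i\in J}\omega(\ell_i)\xi_i\ge-\sum_i\xi_i\varphi(\ell_i)
 \ge-\sum_{i\in J}\eta_i\varphi(\hl_i)\ge1-\sigma_\varepsilon^2 .
\]
By \eqref{eq:optimal}, $\Delta_\star(\tE)\le\sigma_\varepsilon$, and we let
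$\varepsilon\to0$.

\emph{Lower bound.} Along a sequence $\varepsilon\to0$, the unit vectors from
Lemma~\ref{le:cert}(i) converge to some $x$ and $y$. Each fixed $t\in\Gamma$ is
admissible in \eqref{eq:primal} for small $\varepsilon$, so all relations in
Lemma~\ref{le:cert}(i) pass to the limit. For each $k\le m+1$, choose an index
$i$ with $\ell_i=\alpha_k$ and set $\xi_i=x_k^2/\omega(\alpha_k)$. Set the other
entries of $\xi$ to zero. For each $j\in\cC$, choose $i(j)\in J$ with
$\hl_{i(j)}=\beta_j$, and put
$v=\sum_{j\in\cC}y_j\,\omega(\beta_j)^{-1/2}w_{i(j)}$. Then $v\in\tE$,
$\norm{v}_\star=1$, $\xi\in\cK(\eta(v))$, and
$\sum_{i\in J}\omega(\ell_i)\xi_i=1-\norm{X_\star}_2^2$. Hence
\eqref{eq:optimal} gives $\Delta_\star(\tE)\ge\norm{X_\star}_2$.
\end{proof}

The singular value can be avoided by means of a product formula.

\begin{corollary}\label{co:product}
If \eqref{eq:sep} holds, then $\Delta_\star^2(\tE)\le1-\Pi_\star$, where
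\begin{equation}\label{eq:product}
 \Pi_\star=\prod_{j\in\cC}\Biggl[\frac{\omega(\alpha_j)}{\omega(\beta_j)}\,
 \frac{\alpha_{m+1}-\beta_j}{\alpha_{m+1}-\alpha_j}
 \prod_{\substack{k\in\cC'\\ k\le m}}
 \frac{(\alpha_j-\beta_k)(\beta_j-\alpha_k)}
      {(\alpha_j-\alpha_k)(\beta_j-\beta_k)}\Biggr].
\end{equation}
Equality holds if $S$ or $S'$ is connected. Moreover,
\begin{equation}\label{eq:integral}
 \Pi_b=\exp\Bigl(-\int_S\int_{S'}\frac{dt\,ds}{(t-s)^2}\Bigr),\qquad
 \Pi_a=\Pi_b\,\exp\Bigl(-\int_S\frac{ds}{s}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Both $\norm{X_\star}_2$ and $\Pi_\star$ are continuous in the $\beta_k$, so we
may assume $\alpha_k<\beta_k$ for all $k$. By \eqref{eq:blocks},
$1-\norm{X}_2^2\ge\det(I-X^TX)=(\det Y)^2$, with equality if $X$ has only one
row or one column. Cauchy's determinant formula gives
\[
 (\det Y)^2=\prod_{j\in\cC}p_j^2q_j^2\cdot
 \frac{\prod_{i,j\in\cC,\ i\ne j}|\alpha_i-\alpha_j|\,|\beta_i-\beta_j|}
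      {\prod_{i,j\in\cC}(\alpha_i-\beta_j)^2}.
\]
After inserting \eqref{eq:pq}, all differences with both indices in $\cC$
cancel and \eqref{eq:product} remains. Integration over each pair of components
of $S$ and $S'$ gives \eqref{eq:integral}.
\end{proof}

\begin{remark}\label{re:credit}
For $\star=b$, a single Ritz vector, and disjoint enclosures,
\eqref{eq:product} is the product bound of Weinberger \cite{Wei}, and we claim
no novelty in this case. The evaluation of such a determinant as a product and
as a double integral is known for rank-one perturbations; see Gebert
\cite{Geb}, who also shows that the identity fails for higher rank. What
Theorem~\ref{th:explicit} adds is that the rank-one configuration built on the
\emph{merged} enclosures is the worst of all realizations, whatever the
multiplicities and overlaps are.
\end{remark}

\begin{remark}
From \eqref{eq:integral} we get
\[
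 \delta_b^2(E,\tE)\le\frac{2\,|S|}{\operatorname{dist}(S,S')},\qquad
 |S|\le\min\Bigl\{\hl_N-\ell_n,\ \sum_{i\in J}(\hl_i-\ell_i)\Bigr\},
\]
where $|S|$ is the Lebesgue measure of $S$. Thus the width term of
\eqref{eq:LV} is replaced by the measure of the union of the enclosures, and
the number of preceding clusters does not appear.
\end{remark}

\section{Efficiency of the optimal bound}\label{se:eff}

We now compare the bound with the true error of a given problem.

\begin{theorem}\label{th:eff}
Assume \eqref{eq:sep}. Let $r$ be the number of distinct values among
$\lambda_n,\dots,\lambda_N$, and let
\[
 L=1+\max_{s\in S}\ s\int_{S'}\frac{dt}{(t-s)^2}.
\]
Then
\begin{equation}\label{eq:eff}
 \delta_a^2(E,\tE)\le\Delta_a^2(\tE)\le1-\Pi_a\le
 L\Bigl(r\,\delta_a^2(E,\tE)+\sum_{i\in J}\frac{\lambda_i-\ell_i}{\lambda_i}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Only the last inequality remains to be proved. We may assume
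$\delta:=\delta_a(E,\tE)<1$. We first use a standard min-max argument; cf.\
\cite{KO}. For $i\in J$, a dimension count gives a nonzero
$v\in\linspan\{w_i,\dots,w_N\}$ with $Pv\in\linspan\{u_n,\dots,u_i\}$. Then
\[
 (1-\delta^2)\hl_i\norm{v}_b^2\le(1-\delta^2)\norm{v}_a^2\le\norm{Pv}_a^2
 \le\lambda_i\norm{Pv}_b^2\le\lambda_i\norm{v}_b^2 .
\]
Hence $S$ is covered by the intervals $[\ell_i,\lambda_i]$, $i\in J$, and by
$r$ intervals of the form $[\lambda_i,\lambda_i/(1-\delta^2)]$. By
\eqref{eq:integral},
\[
 \Pi_a\ge\exp\Bigl(-L\int_S\frac{ds}{s}\Bigr)
 \ge\Bigl((1-\delta^2)^r\prod_{i\in J}\frac{\ell_i}{\lambda_i}\Bigr)^{L}.
\]
It remains to use $1-z^L\le L(1-z)$ and $1-\prod_iz_i\le\sum_i(1-z_i)$, which
hold for $L\ge1$ and $z,z_i\in[0,1]$.
\end{proof}

\begin{corollary}\label{co:exact}
Let the cluster consist of all copies of one eigenvalue $\lambda$. Consider a
sequence of data for a fixed problem such that $\ell_i\to\lambda_i$ and
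$\hl_i\to\lambda_i$ for each fixed $i$ for which they are defined. Assume that
$\delta_a=\delta_a(E,\tE)>0$ and $\lambda-\ell_n=o(\delta_a^2)$. If $M$ is
fixed, then
\begin{equation}\label{eq:limsup}
 \limsup\frac{\Delta_a(\tE)}{\delta_a}\le
 \Bigl(\frac{\lambda_{M+1}}{\lambda_{M+1}-\lambda}\Bigr)^{1/2}.
\end{equation}
If $M\to\infty$, at any rate, then $\Delta_a(\tE)/\delta_a\to1$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:sep} eventually holds, and \eqref{eq:eff} with $r=1$ gives
$\Delta_a^2\le L(1+o(1))\delta_a^2$. For fixed $M$, the bounded enclosures
shrink to points and $\operatorname{dist}(S,S')$ stays bounded away from zero.
Thus $L\to1+\lambda/(\lambda_{M+1}-\lambda)$. If $M\to\infty$, fix $M_0\ge N$.
All $I_i$ with $i>M_0$ lie in $[\ell_{M_0+1},\infty)$, so
$\limsup L\le1+\lambda/(\lambda_{M_0+1}-\lambda)$. Now let $M_0\to\infty$.
\end{proof}

\begin{remark}\label{re:L2}
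For finite elements, the $L^2$ bound of Algorithm~I converges more slowly than
the true error \cite{LV}. For fixed $M$, no bound based on these data can avoid
this. Indeed, let $i\in J$ with $\hl_i<\ell_{M+1}$. The vector $\xi$ with
$\xi_{M+1}=(\hl_i-\ell_i)/(\ell_{M+1}-\ell_i)$, $\xi_i=1-\xi_{M+1}$, and zeros
elsewhere lies in $\cK(\eta(w_i))$, because
\[
 R(t)=\frac{(\hl_i-\ell_i)(\ell_{M+1}-\hl_i)}
 {(\ell_i-t)(\hl_i-t)(\ell_{M+1}-t)}\ge0\qquad\text{on }\Gamma .
\]
Hence $\Delta_b^2(\tE)\ge(\hl_i-\ell_i)/(\ell_{M+1}-\ell_i)$, and $\Delta_b$
decays no faster than the square root of the eigenvalue error.
\end{remark}

\section{Examples}\label{se:examples}

All values of the new bounds below come from closed formulas.

\subsection{Clusters of positive width}

The role of the cluster width is illustrated in \cite[\S3]{LV} by a $4\times4$
matrix with small parameters $0<\alpha<\beta$. Its eigenvalues are $1-\beta$,
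$1+\beta-2\alpha$, $1+\beta$, and $3+\beta$. The three approximate eigenvectors
used there have the Ritz values $1-\beta$, $1+\beta-\alpha$, and $1+\beta$. For
$J=\{1,2,3\}$, the estimate \eqref{eq:LV} gives
$\delta_b^2\le\beta/(1+\beta)$. With $\ell_i=\lambda_i$,
Corollary~\ref{co:product} gives
\[
 \Delta_b^2=1-\frac{2+\alpha}{2+2\alpha}=\frac{\alpha}{2+2\alpha},
\]
which is the true value of $\delta_b^2$. The width term is needed only when one
common lower bound is used for the whole cluster, as is assumed in the
discussion in \cite{LV}.

Next, take the enclosures $[1,2]$, $[3,4]$, $[5,6]$, $[7,\infty)$ and
$J=\{1,2\}$. Then
\[
 X_b=\frac1{\sqrt{128}}\begin{pmatrix}\sqrt5&\sqrt{54}\\ \sqrt3&\sqrt{10}\end{pmatrix},
 \qquad \Delta_b^2=\frac{9+\sqrt{79}}{32}\approx0.5590 .
\]
The product formula gives $287/512\approx0.5605$, so it is not optimal in
general. The estimate \eqref{eq:LV} gives $3/4$.

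\subsection{Many clusters}

Let all eigenvalues of the $k$-th cluster have the lower bound $k$, and let its
largest Ritz value be $k+\varepsilon$, where $0<\varepsilon<1$. The sizes of
the clusters are arbitrary. For Ritz vectors and $\rho=K+1$, the recursion
\eqref{eq:LV} bounds $\delta_b^2$ by
\[
 D_K=\varepsilon+\sum_{k<K}(K+1-k)D_k .
\]
We have $D_K\ge3D_{K-1}$, and $D_K/\varepsilon=1,3,10,34,116,\dots$. For
$\varepsilon=10^{-4}$, the bound exceeds one at $K=9$. From the same data,
Corollary~\ref{co:product} gives
\[
 \Delta_b^2=1-(1-\varepsilon)\prod_{j=1}^{K-1}\Bigl(1-\frac{\varepsilon^2}{j^2}\Bigr)
 \le\varepsilon+\frac{\pi^2}{6}\,\varepsilon^2\qquad\text{for all }K .
\]

\subsection{The unit square domain}

The Dirichlet Laplacian on $(0,1)^2$ has the eigenvalues
\[
 \lambda_i/\pi^2=2,5,5,8,10,10,13,13,17,17,18,20,20,25,\dots
\]
As in \cite{LV}, we consider linear finite elements and take
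$\ell_i=\lambda_i$. Table~\ref{ta:square} compares the effectivity indices for
$\delta_a$ reported there with the asymptotic upper bounds \eqref{eq:limsup}.
The row $M=N$ uses exactly the data of Algorithm~I.

\begin{table}[ht]
\centering
\caption{Effectivity indices for $\delta_a$ on the unit square. The first two
rows are quoted from \cite{LV} for the mesh size $1/128$. The last two rows
show the right-hand side of \eqref{eq:limsup}.}\label{ta:square}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
Cluster & 1 & 2 & 3 & 4\\
\hline
\cite[Theorem~1]{LV} & 1.29 & 2.55 & 5.08 & 9.42\\
\cite[Theorems~1 and~3]{LV} & 1.29 & 1.81 & 2.96 & 4.70\\
\hline
Theorem~\ref{th:explicit}, $M=N$ & 1.29 & 1.63 & 2.24 & 2.08\\
Theorem~\ref{th:explicit}, $M=13$ & 1.04 & 1.12 & 1.21 & 1.29\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{se:concl}

Gram matrices and lower eigenvalue bounds restrict the coefficients of a trial
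function by the conditions \eqref{eq:K} and by nothing else. This determines
the optimal bound on the directed distance in both norms. In practice, one
computes the Ritz pairs, merges the overlapping enclosures, and evaluates
\eqref{eq:explicit} or \eqref{eq:product}. For other approximations and for
non-consecutive indices, the exact value is given by \eqref{eq:optimal}, for
which we have no closed form. The optimality is relative to the stated data.
Residuals or projection error constants \cite{CDMSV,LV,LV2} can give smaller
bounds, particularly in the $L^2$ norm, and we have not determined the optimal
bound for such larger sets of data.

\end{document}
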